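\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\dif{{\mathrm d}}
\def\ddt{\frac{\dif}{\dif t}}
\def\ep{\varepsilon}
\def\ut{\tilde u}\def\rt{\tilde\rho}\def\vt{\tilde v}
\def\qt{\tilde q}\def\pt{\tilde p}\def\xt{\tilde x}
\def\sfa{\mathsf a}\def\sfb{\mathsf b}\def\sfk{\mathsf k}\def\sfu{\mathsf u}
\def\mB{\mathcal B}\def\mD{\mathcal D}\def\mE{\mathcal E}\def\mG{\mathcal G}
\def\mI{\mathcal I}\def\mJ{\mathcal J}\def\mL{\mathcal L}\def\mN{\mathcal N}
\def\mP{\mathcal P}\def\mR{\mathcal R}\def\mS{\mathcal S}\def\mU{\mathcal U}
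\def\mY{\mathcal Y}\def\mZ{\mathcal Z}
\def\one{\mathbf 1}

\begin{document}

\title{Global stability of the spherically symmetric stationary solution to an inflow problem for compressible viscous gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider spherically symmetric flows of an isentropic viscous gas which is injected through the unit sphere into the exterior domain in $\R^n$ $(n\ge2)$. The stationary solution of this inflow problem is known to be stable under small perturbations. We prove that it is globally stable: every $H^1$ perturbation without vacuum, however large, gives a global solution which converges uniformly to the stationary one. The inflow speed has to be small, but the threshold does not depend on the initial data. The theorem holds for every adiabatic exponent $\gamma>1$ and every far-field density, and the boundary density may exceed the far-field density by any prescribed amount. The main step is the construction of a Lyapunov functional whose reference velocity is built from the density of the solution itself. It shows that the work done by the inflow on dense gas is dissipated in the thin layer where the fresh gas is compressed. Point-wise bounds for the density and the convergence follow from this estimate.
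\end{abstract}

\paragraph{Keywords.} Navier--Stokes equation, inflow problem, stationary solution, large data, Lyapunov functional, Lagrangian coordinate.

\paragraph{AMS subject classifications.} 35B35, 35B40, 35Q30, 76N15.

\tableofcontents

\section{Introduction}

The density $\rho>0$ and the velocity $U$ of an isentropic viscous gas obey
\begin{gather*}
\rho_t+\nabla\cdot(\rho U)=0,\\
\rho\{U_t+(U\cdot\nabla)U\}=\mu_1\Delta U+(\mu_1+\mu_2)\nabla(\nabla\cdot U)-\nabla P(\rho).
\end{gather*}
Here $P(\rho)=K\rho^\gamma$ with $K>0$ and $\gamma>1$, and the constant viscosities satisfy $\mu_1>0$ and $2\mu_1+n\mu_2\ge0$. We work outside the unit ball of $\R^n$, $n\ge2$, with flows that depend only on the distance $r$ from the origin and have a radial velocity $u$. With $\mu:=2\mu_1+\mu_2>0$, the system becomes
\begin{subequations}\label{nse}
\begin{gather}
\rho_t+\frac{(r^{n-1}\rho u)_r}{r^{n-1}}=0,\\
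\rho(u_t+uu_r)=\mu\Big(\frac{(r^{n-1}u)_r}{r^{n-1}}\Big)_r-P(\rho)_r .
\end{gather}
\end{subequations}
The gas enters through the sphere $r=1$ with a given density and speed, and it is at rest at infinity:
\begin{equation}\label{bc}
(\rho,u)(1,t)=(\rho_b,u_b),\qquad \lim_{r\to\infty}(\rho,u)(r,t)=(\rho_+,0),
\end{equation}
where $\rho_b$, $u_b$, $\rho_+$ are positive constants. The initial condition is
\begin{equation}\label{ic}
(\rho,u)(r,0)=(\rho_0,u_0)(r).
\end{equation}

\paragraph{Notations.}
\begin{itemize}
\item $H^k_r$ is the Sobolev space on $(1,\infty)$ with the norm $\|f\|_k^2:=\sum_{i\le k}\int_1^\infty|\partial_r^if|^2r^{n-1}\dif r$.
\item $(f)_\pm:=\max\{\pm f,0\}$, and $\one_E$ is the indicator function of a set $E$. Integrals without limits are taken over $(0,\infty)$.
\item $\bar\rho\ge\rho_+$ is an arbitrary fixed upper bound for $\rho_b$. The positive constants $c$, $C$ depend only on $n,\gamma,K,\mu,\rho_+,\bar\rho$. The positive constants $c_0$, $C_0$ may also depend on the initial and boundary data, but not on time.
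\end{itemize}

\paragraph{Stationary solutions and main result.}
A stationary solution $(\rt,\ut)(r)$ is a time-independent solution of \eqref{nse} and \eqref{bc}. For $u_b+|\rho_b-\rho_+|$ small it was constructed in \cite{HM}. We need a larger range of $\rho_b$, so the next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:st}
If $\rho_+/2\le\rho_b\le\bar\rho$ and $0<u_b\le c$, then there is exactly one smooth stationary solution with $\rho_+/4\le\rt\le2\bar\rho$.
\end{lemma}

Our main result is that this solution attracts all radial data.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $\gamma>1$ and $\bar\rho\ge\rho_+>0$. There exists $\delta=\delta(n,\gamma,K,\mu,\rho_+,\bar\rho)>0$ such that the following holds whenever
\begin{equation}\label{small}
0<u_b\le\delta,\qquad \rho_+-\delta\le\rho_b\le\bar\rho .
\end{equation}
For any initial data with
\begin{equation}\label{data}
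\rho_0-\rt,\ u_0-\ut\in H^1_r,\qquad \inf\rho_0>0,\qquad (\rho_0,u_0)(1)=(\rho_b,u_b),
\end{equation}
the problem \eqref{nse}--\eqref{ic} has a unique global solution such that, for every $T>0$,
\begin{equation}\label{class}
\rho-\rt,\ u-\ut\in C([0,T];H^1_r),\qquad u-\ut\in L^2(0,T;H^2_r),\qquad \inf_{r\ge1,\,t\le T}\rho>0.
\end{equation}
It satisfies $c_0\le\rho\le C_0$ for all time, and
\begin{equation}\label{cvg}
\lim_{t\to\infty}\ \sup_{r\ge1}\big|(\rho,u)(r,t)-(\rt,\ut)(r)\big|=0 .
\end{equation}
\end{theorem}

The number $\delta$ is chosen before the initial data. Consequently, under \eqref{small}, the class \eqref{class} contains no other stationary solution and no non-constant time-periodic one. The theorem does not cover large $u_b$, boundary densities far below $\rho_+$, or $\gamma=1$.

The difficulty comes from the direction of the flow. The relative energy identity contains the term $\int\rho(u-\ut)^2\ut_r\,r^{n-1}\dif r$. For outflow it dissipates. For inflow it is a source, and absorbing it directly into the viscous term requires $u_b\sup\rho$ to be small. Physically, the boundary does work at the rate $u_bP$ on dense gas of pressure $P$. A heavy shell bouncing on the sphere might therefore gain energy at each impact.

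This does not happen, because the fresh gas enters with the fixed density $\rho_b$. It is compressed in a thin layer, and the viscous dissipation in that layer cancels the work $u_bP$ to leading order. To capture the cancellation we replace $\ut$ by a reference velocity that depends on the solution. It drops across the layer and is small on dense gas.

\paragraph{Related results.}
For an impermeable sphere, S.~Jiang \cite{Jiang} constructed large radial solutions for heat-conducting gas in an exterior domain. T.~Nakamura, S.~Nishibata and S.~Yanagi \cite{NNY} proved convergence for isentropic gas under potential forces. On the half line, A.~Matsumura \cite{Mat} proposed a classification of the asymptotic states of the inflow and outflow problems. Stability of stationary waves was proved by A.~Matsumura and K.~Nishihara \cite{MN} for inflow, and by S.~Kawashima, S.~Nishibata and P.~Zhu \cite{KNZ} for outflow. For inflow, L.~Fan, H.~Liu, T.~Wang and H.~Zhao \cite{FLWZ} admitted a class of large perturbations, and \cite{HKKKO} treats composite waves.

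Outside a ball, the stationary solutions of I.~Hashimoto and A.~Matsumura \cite{HM} were studied first for outflow. I.~Hashimoto, S.~Nishibata and S.~Sugizaki \cite{HNS} proved stability under small perturbations. Y.~Huang and S.~Nishibata \cite{HN}, whose paper is the starting point of the present one, admitted large data for $1\le\gamma\le2$, with $|u_b|$ small in terms of those data. E.~Feireisl, P.~Gwiazda and A.~\'Swierczewska-Gwiazda \cite{FGS} treated non-symmetric weak solutions for a hard-sphere pressure, for which the density is bounded a priori. For recent work on heat-conducting gas, see \cite{MS} and its references.

The closest result for inflow is due to Y.~Huang, I.~Hashimoto and S.~Nishibata \cite{HHN}. For $\gamma>1$ and small $u_b$, they prove \eqref{cvg} under three further conditions: the initial perturbation is small in $H^1_r$, $|\rho_b-\rho_+|\le u_b^2$, and $\rho_+$ lies below a certain constant. They ask whether the last condition can be relaxed. Theorem~\ref{thm:main} removes the first and the last condition, and it replaces the second by \eqref{small}.

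Several of our tools are known. The relative energy with an arbitrary reference velocity is as in \cite{FJN}. Letting the reference depend on the solution is in the spirit of the shifts in \cite{KV}. The use of the sign of an expansive layer follows \cite{MN}, and the monotonicity used in Lemma~\ref{lem:R12} is that of upwind schemes. The density bounds follow the methods of \cite{KS,Zl}, and the use of the stress as an unknown follows \cite{Hoff}. To our knowledge, the reference flux \eqref{qbar} and the functional \eqref{L} are new.

\paragraph{Outline of the paper.}
Section~\ref{sec:lag} states the local existence and rewrites the problem in the Lagrangian coordinate. Section~\ref{sec:apriori} contains the basic energy estimate, which is the core of the paper, and the point-wise bounds for the density. Derivatives are estimated in Section~\ref{sec:higher}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:asymp}.

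\section{Reformulation in Lagrangian coordinate}\label{sec:lag}

Replacing $(\rho,u,t)$ by $(\rho/\rho_+,\rho_+u/\mu,\mu t/\rho_+)$ and changing $K$, we assume from now on that $\rho_+=\mu=1$. We also assume \eqref{small}, with $\delta$ small, and write
\[
m:=\rho_bu_b\le1,\qquad v_b:=1/\rho_b .
\]
Thus $u_b=mv_b$ is comparable to $m$, and $m\le C\delta$.

\begin{lemma}\label{lem:local}
Suppose \eqref{data} holds and $\|(\rho_0-\rt,u_0-\ut)\|_1+\sup\rho_0^{-1}\le R$. Then \eqref{nse}--\eqref{ic} has a unique solution in the class \eqref{class}, for some $T>0$ that depends on the initial data only through $R$.
\end{lemma}

This is the standard local theory (compare \cite{MN,HHN}), and we only recall the scheme. Given $\psi=u-\ut$, the continuity equation is solved along characteristics. Its $H^1_r$ estimate has the boundary term $u_b(\rho-\rt)_r^2(1,t)=\rho_b^2\psi_r^2(1,t)/u_b\le C_0\|\psi\|_1\|\psi\|_2$, whose time integral is $O(T^{1/2})$. The linear parabolic equation for the next $\psi$ is then solved in $C([0,T];H^1_r)\cap L^2(0,T;H^2_r)$. For small $T$ the iteration preserves a bounded set of these spaces and contracts in $L^\infty(0,T;H^0_r)\cap L^2(0,T;H^1_r)$.

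Let $(\rho,u)$ be a solution on $[0,T]$. We use the mass $y$ and the volume $x$, both measured from the boundary:
\[
y:=\int_1^r\rho(r',t)\,r'^{\,n-1}\dif r',\qquad x:=\frac{r^n-1}{n}=\int_0^yv\,\dif y',\qquad v:=\frac1\rho .
\]
Particles move in $y$ with the constant speed $m$. Hence the material derivative is $D:=\partial_t+m\partial_y$, which commutes with $\partial_y$, and
\begin{equation}\label{transport}
\ddt\int f\,\dif y=\int Df\,\dif y+mf(0,t).
\end{equation}
We set
\[
q:=r^{n-1}u,\quad p:=Kv^{-\gamma},\quad \sigma:=\frac{q_y}{v}-p,\quad \kappa:=r^{2-2n},\quad \nu:=(n-1)r^{2-3n}.
\]
Then \eqref{nse} and \eqref{bc} give
\begin{equation}\label{nsl}
Dv=q_y,\qquad \kappa Dq=\sigma_y+\nu q^2,\qquad (v,q)(0,t)=(v_b,u_b).
\end{equation}
Moreover $Dx=q$ and $D\kappa=-2\nu q$. Since $n\ge2$, we have $\kappa\le r^{-n}$ and $\nu\le Cr^{-2n}$.

We regard the stationary solution as a function of its own mass coordinate. Thus $\vt$, $\qt=m\vt$, $\pt$, $\tilde\sigma$, $\xt$, $\tilde r$, $\tilde\kappa$, $\tilde\nu$ are functions of $y$ alone, and
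\begin{equation}\label{stl}
\tilde\sigma_y=m\tilde\kappa\qt_y-\tilde\nu\qt^2 .
\end{equation}
The following bounds are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:profile}
Let $W:=m^2/(m+y)^2$ and $j_\pm:=(\qt_y)_\pm$. Then $1/(2\bar\rho)\le\vt\le4$, $|\vt-1|\le C/(1+y)$, and, for a constant $c_1>0$ of the same kind as $c$,
\begin{equation}\label{j}
j_+\le\min\{\pt\vt,\ Ce^{-c_1y/m}\},\qquad j_-\le C\delta W,\qquad |\qt_y|+m|\qt_{yy}|\le CW .
\end{equation}
\end{lemma}

Put $\varphi:=v-\vt$ and $\eta:=q-\qt$. As long as $v$ is bounded above and below, Lemma~\ref{lem:profile} shows that a bound for $\|(\rho-\rt,u-\ut)\|_1$ is equivalent to a bound for
\begin{equation}\label{norm}
\int\big(\varphi^2+\kappa^{-1}\varphi_y^2+\kappa\eta^2+\eta_y^2\big)\,\dif y .
\end{equation}

Functions of $y$ will also be regarded as functions of $x$. We write $f_x=f_y/v$ and $\|f\|^2:=\int f^2\dif x$. If $f(0)=0$ and $\|f_x\|<\infty$, then
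\begin{equation}\label{hardy}
|f|\le\sqrt x\,\|f_x\|,\qquad \|f/x\|\le2\|f_x\|,\qquad \|f_x-f/(\gamma x)\|\le\|f_x\| .
\end{equation}
The last two inequalities follow from the identity $2\int ff_x\,\dif x/x=\|f/x\|^2$.

\section{A-priori estimates in Lagrangian coordinate}\label{sec:apriori}

\subsection{Reference flux and Lyapunov functional}

The construction involves two parameters $M\ge1$ and $A\ge4\bar\rho$. We choose first $M$, then $A$, and finally $\delta$. In this section $c$ and $C$ may depend on $M$ but not on $A$ or $\delta$, while $C_A$ may also depend on $A$. We always take $\delta$ small in terms of $A$.

The first ingredient switches the reference flux off on the set $H:=\{v<1/A\}$ of dense gas. Let $\chi=\chi(v):=1-(1-Av)_+^2$. Then
\begin{equation}\label{chi}
\min\{Av,1\}\le\chi\le2Av,\qquad 0\le\chi'\le2A\one_H,\qquad v\chi'^2\le4A\chi(1-\chi).
\end{equation}
With $\vartheta:=\min\{1,c_1/2\}$ and $\ell:=m/\vartheta$, define the forward average
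\[
z(y,t):=\frac1\ell\int_y^\infty e^{-(y'-y)/\ell}\chi(v(y',t))\,\dif y',\qquad z_b:=z(0,t),\qquad \beta:=1-z_b .
\]
We have $0<z\le1$, $z=1$ for large $y$, and
\begin{equation}\label{z}
mz_y=\vartheta(z-\chi),\qquad 1-z\le\beta e^{y/\ell}.
\end{equation}

The second ingredient describes the layer of fresh gas at the boundary. Put $\rho_1:=2\bar\rho$, $\alpha:=\min\{\gamma-1,1/10\}$, and
\[
v_*:=M\Big(\frac xm\Big)^{1/\gamma},\qquad s:=\frac{(\rho-\rho_1)_+^2}{\rho}\,v_*,\qquad
\Gamma(s):=\begin{cases}\dfrac{(1+\alpha)s-s^{1+\alpha}}{\alpha}&(s\le1),\\[4pt] 1&(s\ge1).\end{cases}
\]
Let $\zeta:=\zeta_0((x+y)/m)$, where $\zeta_0(\tau)$ equals $1$ on $[0,1]$, $\cos^2(\pi(\tau-1)/2)$ on $[1,2]$, and $0$ on $[2,\infty)$. Define
\[
\sfb:=\zeta(1-\Gamma(s)),\qquad \sfa:=1-\sfb,\qquad
\sfk:=x\int_x^\infty\frac{\sfb}{x'^2}\,\dif x',\qquad \lambda:=\int\frac{\sfa}{x^2}\,\dif x .
\]
Since $\rho_b<\rho_1$, the function $\sfa$ vanishes near $x=0$. Also $\sfa=1$ and $\sfk=0$ where $x+y\ge2m$. Hence $0\le\sfk\le1$, $\sfk(0)=1$ and $\lambda\ge1/(2m)$. We abbreviate
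\[
\Lambda:=m\lambda\ge\tfrac12,\qquad \Upsilon:=\log(2+\Lambda).
\]

The reference flux and the deviation from it are
\begin{equation}\label{qbar}
\bar q:=g+u_b\beta\,\sfk,\qquad g:=\qt z,\qquad \xi:=q-\bar q .
\end{equation}
They satisfy $0\le\bar q\le Cm$, $\xi(0,t)=0$, and
\begin{equation}\label{qbary}
\bar q_y=g_y+u_b\beta\sfk_y,\qquad g_y=z\qt_y+\vartheta\vt(z-\chi).
\end{equation}
If $H$ is empty, then $\bar q=\qt$. If a thin layer $x<X$ of light gas is followed by very dense gas, then $\beta\approx1$, $\lambda\approx1/X$ and $\bar q\approx u_b(1-x/X)_+$.

We measure the deviation of $v$ by
\[
Q:=\int_{\vt}^v\big(\pt-p(v')\big)\dif v',\qquad p(v|\vt):=p-\pt-p'(\vt)\varphi,\qquad \Psi:=\frac{\varphi^2}{v+\vt}.
\]
The following elementary facts are used freely:
\begin{equation}\label{elem}
p(v|\vt)\ge\gamma\pt\,\frac{\varphi^2}{v\vt},\qquad |\varphi|\le C\sqrt\Psi+\Psi,\qquad \Psi\le CQ .
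\end{equation}
On $H$ we have $v\le\vt/2$, so that $\Psi\ge c$ and $p(v|\vt)\ge cp\ge c/v$ there. The Lyapunov functional is
\begin{equation}\label{L}
\mL:=\mE+\beta\mS+\frac{\mJ}{200},
\end{equation}
where
\[
\mE:=\int\Big(\frac{\kappa\xi^2}2+Q\Big)\dif y,\qquad \mS:=u_b\int_0^{2m}\frac{\sfa}{x}\,\dif x,\qquad \mJ:=\int\sqrt W\,\Psi\,\dif y .
\]
All three terms are non-negative and finite.

To describe the dissipation, put $h(z):=z^{1-\gamma}-1$ and $\sfu:=(\chi^{-\gamma}-z^{-\gamma})(z-\chi)\ge0$, and define
\begin{gather*}
\mD:=\|\xi_x\|^2=\int\frac{\xi_y^2}{v}\,\dif y,\qquad \mZ:=\int j_+z\,p(v|\vt)\,\dif y,\qquad \mN:=\int W\Psi\,\dif y,\\
\mU:=\int\sfu\,\dif y,\qquad \mB:=\mU+mh(z_b),\\
\Sigma:=u_b^2\int\big(1-\zeta+\zeta s^{1+\alpha}\big)\frac{\sfb}{x^2}\,\dif x,\qquad \Theta:=u_b\int p\,(\sfk_x)_+\,\dif x,\\
\mP:=\mD+\mZ+\mN+A^\gamma\mB+\beta\big(\Sigma+\Theta+z_bu_b^2\lambda\big).
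\end{gather*}

\begin{proposition}[Basic energy estimate]\label{prop:L}
There are $M$, $A$ and $\delta$, depending only on $n,\gamma,K,\bar\rho$, such that every solution in the class \eqref{class} satisfies
\[
\ddt\mL+c\,\mP\le0\qquad\text{for almost every }t\in(0,T).
\]
\end{proposition}

In the class \eqref{class}, $v$ and $q$ have locally square-integrable first derivatives in $(y,t)$, and $\sfa$ vanishes near $y=0$ uniformly on $[0,T]$. So the functionals are absolutely continuous, and the computations below hold for almost every $t$.

We write $X=o(\mP)$ if the following is true. For each $\ep>0$ one has $|X|\le\ep\mP$, provided $A$ is large in terms of $\ep$, and $\delta$ is small in terms of $\ep$ and $A$. These thresholds must be independent of the solution and of $t$. If $X=o(\mP)$, then also $CX=o(\mP)$ and $\sqrt{|X|\mP}=o(\mP)$. Any term bounded by $C_A\delta\mP$ is $o(\mP)$.

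\subsection{Auxiliary inequalities}

For $0\le s\le1$ we have $\Gamma'=\frac{1+\alpha}{\alpha}(1-s^\alpha)$, and therefore
\[
1-\Gamma\ge\frac{1+\alpha}{\alpha}\,s^{1-\alpha}\int_s^1(1-\tau^\alpha)\tau^{\alpha-1}\dif\tau=\frac{1+\alpha}{2\alpha^2}\,s^{1-\alpha}(1-s^\alpha)^2 .
\]
Since $2(1+\alpha)\le11/5$, it follows that, for $0\le s\le1$,
\begin{equation}\label{Gamma}
\Gamma-s\Gamma'=s^{1+\alpha},\qquad (s\Gamma')^2\le\tfrac{11}5s^{1+\alpha}(1-\Gamma),\qquad 0\le\Gamma'\le C\sqrt{1-\Gamma}.
\end{equation}
In particular,
\begin{equation}\label{Sigma}
\zeta s\Gamma'\le\sfa,\qquad \Sigma=u_b^2\int(\sfa-\zeta s\Gamma')\frac{\sfb}{x^2}\,\dif x\le u_b^2\lambda,\qquad u_b^2\Big\|\frac{\zeta s\Gamma'}{x}\Big\|^2\le\frac{11}5\Sigma .
\end{equation}
The definition of $\sfk$ gives
\begin{equation}\label{kx}
\sfk_x=\frac{\sfk-\sfb}{x}=\frac{\sfa}{x}-\int_x^\infty\frac{\sfa}{x'^2}\,\dif x',\qquad \Big(\frac{\sfk}{x}\Big)_x=-\frac{\sfb}{x^2},\qquad (\sfk_x)_-\le\min\Big\{\frac{\sfb}{x},\lambda\Big\}.
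\end{equation}

\begin{lemma}\label{lem:k}
If $\|f_x\|<\infty$, then
\begin{equation}\label{key}
\int\sfa\Big(\frac fx\Big)_x\dif x=\int f_x\sfk_x\,\dif x-f(0)\lambda .
\end{equation}
Moreover $\|\sfk_x\|^2\le\lambda$, and
\begin{gather}
\frac{\mS}{m}+\int|\sfk_x|\,\dif x\le C\Upsilon,\label{k1}\\
m^2\int_0^{2m}v_*\Big(\frac{\sfa}{x}+(\sfk_x)_-\Big)\frac{\dif x}{x}\le Cm\Lambda^{1-1/\gamma},\label{k2}\\
u_b\int_{\{\rho\ge2\rho_1\}}p\,\sfb\,\frac{\dif x}{x}\le C_*M^{-\gamma}\Sigma,\label{k3}
\end{gather}
where $C_*$ does not depend on $M$.
\end{lemma}

\begin{proof}
Multiply the second expression for $\sfk_x$ in \eqref{kx} by $f_x$ and use Fubini's theorem. This gives \eqref{key}. Taking $f=\sfk$ gives $\|\sfk_x\|^2\le\lambda$.

Splitting the integral at $x=1/\lambda$, we find $\int_0^{2m}\sfa\,\dif x/x\le1+\log(2\Lambda)$. Since $\int|\sfk_x|\,\dif x=1+2\int(\sfk_x)_+\dif x$ and $(\sfk_x)_+\le\sfa/x$, we obtain \eqref{k1}. The same splitting, with \eqref{kx} and $\gamma>1$, bounds the left side of \eqref{k2} by $Cm^2\lambda\,v_*|_{x=1/\lambda}=CMm\Lambda^{1-1/\gamma}$.

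Where $\rho\ge2\rho_1$ and $\sfb>0$, we have $\rho v_*/4\le s<1$. Therefore
\[
p\le K4^\gamma M^{-\gamma}s^{\gamma}\,\frac mx\le K4^\gamma M^{-\gamma}s^{1+\alpha}\,\frac mx .
\]
This proves \eqref{k3}, because $s^{1+\alpha}\le1-\zeta+\zeta s^{1+\alpha}$ there.
\end{proof}

\begin{lemma}\label{lem:z}
Let $\mG:=\int W\big(\Psi+h(z)+pz\one_H\big)\dif y$. Then
\begin{gather}
\int\frac{(z-\chi)^2}{v}\,\dif y\le2A\,\mU,\label{z1}\\
\int z\,\xi^2r^{-2n}\dif y\le C_A\mD,\qquad \int_y^\infty z\,r^{-2n}\dif y'\le C_Ar^{-n},\label{z2}\\
\int W(1-z)\,\dif y\le C\mN,\qquad \mG\le C_A(\mB+\mN).\label{z3}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{z1} follows from $1/v\le2A/\chi$ and $\sfu\ge(\chi^{-1}-z^{-1})(z-\chi)\ge(z-\chi)^2/\chi$.

For $f\ge0$ vanishing at infinity, we substitute $z=\chi+\ell z_y$ and integrate by parts:
\[
\int_y^\infty zf\,\dif y'\le2A\int_x^\infty f\,\dif x'+\ell\int_x^\infty|f_x|\,\dif x' .
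\]
Take $f=\xi^2r^{-2n}$ and $f=r^{-2n}$. Since $r^n=1+nx$, the inequalities \eqref{hardy} give \eqref{z2}.

For $y<y'$ we have $W(y)\le W(y')(1+(y'-y)/m)^2$. So Fubini's theorem gives $\int W(1-z)\,\dif y\le C\int W(1-\chi)\,\dif y$. This is at most $C\mN$, since $1-\chi\le\one_H\le C\Psi$.

To estimate $\mG$, let $\omega:=(z^{(1-\gamma)/2}-2)_+$. Then $\omega^2\le h(z)\le C(1-z+\omega^2)$, and
\[
\ell(\omega^2)_y=(\gamma-1)\,\omega\,z^{-(1+\gamma)/2}(\chi-z)\le C\sfu+C\omega\sqrt{\sfu}.
\]
Here the first term on the right covers the case $\chi\ge2z$, and the second covers $z\le\chi\le2z$. Since $W=-m(\sqrt W)_y$ and $W\le1$, we get
\[
\int W\omega^2\dif y=m\,\omega(0)^2+m\int\sqrt W(\omega^2)_y\,\dif y\le C\mB+\frac12\int W\omega^2\dif y .
\]
Hence $\int Wh(z)\,\dif y\le C(\mB+\mN)$. Finally, on $H$ we distinguish the cases $\chi\le z/2$ and $\chi>z/2$ and find
\[
pz\le C_A\chi^{-\gamma}z\le C_A(\sfu+z^{1-\gamma})\le C_A(\sfu+h(z)+\Psi).
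\]
This completes the proof of \eqref{z3}.
\end{proof}

\begin{lemma}\label{lem:o}
We have $\|g_x\one_H\|^2\le C\mP$. Each of the quantities
\[
A\mU,\qquad C_A\delta\mG,\qquad m\beta\big(\Lambda^{1-1/\gamma}+A\Upsilon^2\big),\qquad \int|\qt_y|(1-z)\,\dif y,\qquad \beta\|g_x\|^2
\]
is $o(\mP)$. In particular, $m\beta$ and $m\beta\Upsilon$ are $o(\mP)$.
\end{lemma}

\begin{proof}
The first two quantities are handled by $\gamma>1$ and \eqref{z3}. Since $h(z_b)\ge c\beta z_b^{1-\gamma}$, Young's inequality gives
\[
\mP\ge c\,m\beta\big(A^\gamma z_b^{1-\gamma}+z_b\Lambda\big)\ge c\,m\beta\big(A^\gamma+A\Lambda^{1-1/\gamma}\big).
\]
Together with $\Upsilon^2\le\ep\Lambda^{1-1/\gamma}+C_\ep$, this handles the third. The fourth is at most $Cm\beta+C\delta\mN$, by \eqref{j}, \eqref{z}, \eqref{z3} and $\vartheta\le c_1/2$.

For any set $E$, \eqref{qbary} and \eqref{z1} give
\[
\|g_x\one_E\|^2\le C\int_E(j_++j_-)\frac zv\,\dif y+CA\mU .
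\]
For $E=H$ the integral is at most $C\mZ+C\delta\mG$, which proves the first assertion. For $E=(0,\infty)$ we use $1/v\le\ep\,p(v|\vt)+C_\ep$ in the term with $j_+$. The integral is then at most $\ep\mZ+C_\ep m+C\delta(Am+\mG)$. After multiplication by $\beta$ this gives $\beta\|g_x\|^2=o(\mP)$.
\end{proof}

\subsection{Basic energy estimate}

By \eqref{nsl},
\[
D\Big(\frac{\kappa\xi^2}2\Big)=\xi\big(\sigma_y+\nu q\bar q-\kappa D\bar q\big),\qquad DQ=-(p-\pt)q_y+p'(\vt)\varphi\,\qt_y .
\]
We integrate these identities using \eqref{transport}, and integrate $\xi(\sigma-\tilde\sigma)_y$ by parts. There is no boundary term, because $\xi$ and $Q$ vanish at $y=0$. With \eqref{stl} and \eqref{qbary} we obtain
\begin{equation}\label{Eid}
\ddt\mE+\mD=\mR_1+\mR_2+\mR_3+\mI,
\end{equation}
where
\begin{align*}
\mR_1&:=-\int\qt_y\Big\{\xi_y\frac{z\vt-v}{v\vt}+z\,p(v|\vt)+\gamma\pt(1-z)\Big(\frac v{\vt}-1\Big)\Big\}\dif y,\\
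\mR_2&:=-\int m\vt z_y\Big(\frac{\xi_y}v+p-\pt\Big)\dif y,\\
\mR_3&:=-u_b\beta\int\sfk_x(\xi_x+p-\pt)\,\dif x,\\
\mI&:=\int\xi\big(\nu q\bar q-\kappa D\bar q+m\tilde\kappa\qt_y-\tilde\nu\qt^2\big)\dif y .
\end{align*}

\begin{lemma}\label{lem:R12}
$\mR_1+\mR_2\le\frac13\mD-\frac14\mZ-cA^\gamma\mB+o(\mP)$.
\end{lemma}

\begin{proof}
By convexity, $(z\vt-v)^2\le z\varphi^2+(1-z)v^2$. With $j_+\le\pt\vt$ and \eqref{elem}, Young's inequality gives
\[
j_+|\xi_y|\frac{|z\vt-v|}{v\vt}\le\frac{\xi_y^2}{3v}+\frac34j_+\Big\{z\,p(v|\vt)+(1-z)\pt\frac v{\vt}\Big\}.
\]
So the part of $\mR_1$ containing $j_+$ is at most $\frac13\mD-\frac14\mZ+\gamma\int j_+\pt(1-z)\,\dif y$, and the last term is $o(\mP)$. For the part containing $j_-$ we use
\[
\frac{(z\vt-v)^2}{v}+z\,p(v|\vt)+(1-z)(1+v)\le C_A\big(\Psi+h(z)+pz\one_H\big).
\]
By \eqref{j}, this part is at most $C_A\delta(\sqrt{\mD\mG}+\mG)=o(\mP)$.

The term of $\mR_2$ containing $\xi_y$ is at most $C\sqrt{A\mU\mD}=o(\mP)$, by \eqref{z} and \eqref{z1}. The term containing $\pt$ is
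\[
m\int\pt\vt z_y\,\dif y=m\,p(v_b)v_b\,\beta+m\int(\pt\vt)_y(1-z)\,\dif y=o(\mP).
\]
For the remaining term let $p_*(\tau):=KA^\gamma(1-\sqrt{1-\tau})^{-\gamma}$ for $0<\tau\le1$. Then $p=p_*(\chi)$ on $H$ and $p\le p_*(1)$ off $H$. Since $-p_*'(\tau)\ge\frac12KA^\gamma\gamma\tau^{-\gamma-1}$, we have
\[
(p-p_*(z))(z-\chi)\ge\tfrac12KA^\gamma\sfu .
\]
The function $h_*(z):=\int_z^1p_*\,\dif\tau$ lies between $cA^\gamma h(z)$ and $CA^\gamma h(z)$. Therefore
\begin{align*}
-\int m\vt z_y\,p\,\dif y&=-\vartheta\int\vt(p-p_*(z))(z-\chi)\,\dif y-mv_bh_*(z_b)-\int\qt_yh_*(z)\,\dif y\\
&\le-cA^\gamma\mB+C_A\delta\mG .\qedhere
\end{align*}
\end{proof}

The next lemma expresses the cancellation in the boundary layer. The term $u_b\beta\int\xi_x\sfk_x\,\dif x$ in $\mR_3$ cannot be absorbed by $\mD$. It is cancelled exactly by the derivative of $\mS$.

\begin{lemma}\label{lem:R3}
If $M$ is large enough, then
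\[
\mR_3+\ddt(\beta\mS)\le\frac35\mD-c\beta\big(\Sigma+\Theta+z_bu_b^2\lambda\big)+o(\mP).
\]
\end{lemma}

\begin{proof}
We begin with $\dot\beta:=\dif\beta/\dif t$. Since $\chi(v_b)=1$, \eqref{transport} gives
\[
\dot\beta=-\vartheta\beta-\frac1\ell\int e^{-y/\ell}\chi'q_y\,\dif y,\qquad q_y=v(\xi_x+g_x)+u_b\beta\sfk_y .
\]
By \eqref{chi}, $\int e^{-y/\ell}v\chi'^2\dif y\le4A\ell\beta$. The Schwarz inequality, \eqref{k1} and Lemma~\ref{lem:o} then yield
\begin{equation}\label{betadot}
|\dot\beta|\le CA\beta\Upsilon+C(A\beta\mP/m)^{1/2}.
\end{equation}
Hence $|\dot\beta|\mS\le CAm\beta\Upsilon^2+C(Am\beta\Upsilon^2\mP)^{1/2}=o(\mP)$.

Next we differentiate $\mS$. In the coordinate $x$ we have $D=\partial_t+q\partial_x$. The flux through $x=2m$ contributes $-u_bq(2m)/(2m)=u_b\int_{2m}^\infty(q/x)_x\,\dif x$, and $\sfa=1$ for $x\ge2m$. Therefore
\[
\ddt\mS=u_b\int\sfa\Big(\frac qx\Big)_x\dif x+u_b\int\frac{D\sfa}{x}\,\dif x .
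\]
From $D\rho=-\rho q_x$ and $Dx=q$ we compute
\begin{equation}\label{Da}
D\sfa=-\zeta s\Gamma'\Big(q_x-\frac{q}{\gamma x}\Big)-\zeta\Gamma'\Delta v_*q_x-(1-\Gamma)D\zeta,\qquad \Delta:=\frac{2\rho_1(\rho-\rho_1)_+}{\rho}.
\end{equation}
Accordingly we write $\dif\mS/\dif t=S_0+S_1+S_2+S_3$, where $S_0$ is the first integral and $S_1,S_2,S_3$ come from the three terms of \eqref{Da}. We decompose
\begin{equation}\label{f}
q=f+u_bz_b+u_b\beta\sfk,\qquad f:=\xi+g-u_bz_b,\qquad f(0)=0,\qquad \|f_x\|\le\sqrt{\mD}+\|g_x\| .
\end{equation}

By \eqref{key} and \eqref{kx},
\[
S_0=u_b\int(\xi_x+g_x)\sfk_x\,\dif x-z_bu_b^2\lambda-\beta u_b^2\int\frac{\sfa\sfb}{x^2}\,\dif x .
\]
In $S_1$ we insert \eqref{f}. We use \eqref{hardy}, \eqref{Sigma} and $\sfk_x-\sfk/(\gamma x)\ge-\sfb/x$ to get
\[
S_1\le\Big(\frac{11}5\Sigma\Big)^{1/2}\|f_x\|+\frac1\gamma z_bu_b^2\lambda+\beta u_b^2\int\frac{\zeta s\Gamma'\sfb}{x^2}\,\dif x .
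\]
By \eqref{Sigma}, the last terms of $S_0$ and of this bound add up to $-\beta\Sigma$.

For $S_2$, note that $0\le\Delta\le2\rho_1$ and $\Delta^2v_*\le4\rho_1s$. So $(\zeta\Gamma'\Delta v_*)^2\le Cv_*\sfa$, and \eqref{k2} gives
\[
S_2\le C\big(m\Lambda^{1-1/\gamma}\big)^{1/2}\|f_x\|+Cm\Lambda^{1-1/\gamma}.
\]
For $S_3$, the definition of $\zeta$ gives $(1-\Gamma)|D\zeta|\le C\sqrt{(1-\zeta)\sfb}\,(1+|\xi|/m)$. Hence
\[
S_3\le Cu_b\int_0^{2m}\sqrt{(1-\zeta)\sfb}\,\frac{\dif x}x+C\int_0^{2m}|\xi|\,\frac{\dif x}{x}\le C\sqrt{m\Sigma}+C\sqrt{m\mD}.
\]
By Lemma~\ref{lem:o}, $\beta(S_2+S_3)\le o(\mP)$ and $\beta\sqrt\Sigma\,\|g_x\|=o(\mP)$.

When we add $\mR_3$ and $\beta S_0$, the integrals of $\xi_x\sfk_x$ cancel. Using $\beta(\frac{11}5\Sigma\mD)^{1/2}\le\frac35\mD+\frac{11}{12}\beta^2\Sigma$, we arrive at
\begin{equation}\label{R3a}
\mR_3+\ddt(\beta\mS)\le\frac35\mD-\frac{\beta^2\Sigma}{12}-\frac{\gamma-1}{\gamma}\beta z_bu_b^2\lambda+u_b\beta\int(g_x-p+\pt)\sfk_x\,\dif x+o(\mP).
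\end{equation}
By \eqref{qbary}, $|g_x|\le C\rho\le p/2+C$. So \eqref{kx}, \eqref{k1} and \eqref{k3} bound the integral term in \eqref{R3a} by
\[
-\frac{\beta\Theta}2+\frac32u_b\beta\int p\,(\sfk_x)_-\,\dif x+Cm\beta\Upsilon\le-\frac{\beta\Theta}2+\frac32C_*M^{-\gamma}\beta\Sigma+o(\mP).
\]
Since $\beta+z_b=1$ and $\Sigma\le u_b^2\lambda$, we have $\beta\Sigma\le\beta^2\Sigma+\beta z_bu_b^2\lambda$. Thus the two negative terms in \eqref{R3a} are together at most $-c_*\beta(\Sigma+z_bu_b^2\lambda)$, where $c_*:=\min\{\frac1{12},\frac{\gamma-1}{2\gamma}\}$. We fix $M$ so that $3C_*M^{-\gamma}\le c_*$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:I}
$|\mI|\le C_Am\mP$.
\end{lemma}

\begin{proof}
Substituting $q=\xi+\bar q$ and \eqref{qbar}, we write $\mI=\mI_1+\dots+\mI_5$ with
\begin{gather*}
\mI_1:=\int\nu\bar q\,\xi^2\dif y,\qquad \mI_2:=\int\xi F\,\dif y,\qquad \mI_3:=-\int\kappa\xi\qt\,Dz\,\dif y,\\
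\mI_4:=\int\xi\big\{\nu(\bar q^2-g^2)-u_b\kappa\dot\beta\sfk\big\}\dif y,\qquad \mI_5:=-u_b\beta\int\kappa\xi\,D\sfk\,\dif y,
\end{gather*}
where $F:=\qt^2(\nu z^2-\tilde\nu)-m\qt_y(\kappa z-\tilde\kappa)$.

\emph{The terms $\mI_1$ and $\mI_4$.} On the support of $\sfk$ we have $x,y\le2m$, and hence $\xi^2\le2m\mD$. So \eqref{z2} gives $\mI_1\le C_Am\mD$. By \eqref{betadot} and Lemma~\ref{lem:o}, $\sqrt m(\beta+|\dot\beta|)\le C_A\sqrt{\mP}$. Therefore
\[
|\mI_4|\le Cm^2\sqrt{m\mD}\,(\beta+|\dot\beta|)\le C_Am^2\mP .
\]

\emph{The term $\mI_2$.} Let $e:=\min\{1,|x-\xt|/(1+y)\}$. Since $x-\xt=\int_0^y\varphi\,\dif y'$, \eqref{elem} and Fubini's theorem give
\begin{equation}\label{e}
e^2\le\frac C{1+y}\int_0^y\Psi\,\dif y',\qquad \int We^2\dif y\le C\mN .
\end{equation}
Let $Y:=\{y:r^n<\tilde r^n/2\}$. On $Y$ we have $e\ge c$. Off $Y$ we have $\nu\le C(1+y)^{-2}$ and $|\nu-\tilde\nu|\le Ce(1+y)^{-2}$. Everywhere $|\kappa-\tilde\kappa|\le Ce$. Since $m^2(1+y)^{-2}\le W$, it follows that
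\[
|F|\le CW(e+1-z)+Cm^2zr^{-2n}\one_Y .
\]
Writing $\xi=\int_0^y\xi_y\,\dif y'$, we get $|\mI_2|\le C\sqrt{\mD}\,(\|F_1\|+\|F_2\|)$, where
\[
F_1(y):=\int_y^\infty W(e+1-z)\,\dif y',\qquad F_2(y):=m^2\int_y^\infty zr^{-2n}\one_Y\,\dif y' .
\]
We have $F_1\le2m\sqrt W$ and $v\le C(1+\Psi)$. Hardy's inequality $\int F_1^2\dif y\le4\int y^2(F_1)_y^2\,\dif y$, together with \eqref{z3} and \eqref{e}, yields
\[
\|F_1\|^2=\int vF_1^2\,\dif y\le Cm^2\mN+Cm^2\int W(e+1-z)^2\dif y\le Cm^2\mN .
\]
If $Y$ is not empty, let $y_*:=\inf Y$ and $x_*:=x(y_*)$. By \eqref{z2}, $F_2\le C_Am^2/(1+\max\{x,x_*\})$, so $\|F_2\|^2\le C_Am^4/(1+x_*)$. At $y_*$ we have $r^n=\tilde r^n/2$. Thus $1+x_*\ge c(1+y_*)$, and \eqref{e} gives
\[
c\le e(y_*)^2\le C(1+y_*)\mN/m^2 .
\]
Hence $\|F_2\|^2\le C_Am^2\mN$, and $|\mI_2|\le C_Am\sqrt{\mD\mN}$.

\emph{The term $\mI_3$.} Let $\mathcal K(y,y'):=\ell^{-1}e^{-(y'-y)/\ell}\one_{\{y'>y\}}$. Then
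\[
Dz=\int\mathcal K\,\chi'\big\{v(\xi_x+g_x)+u_b\beta\sfk_y\big\}\dif y',\qquad \int\mathcal K\,\dif y\le1,\qquad \int\mathcal K\,v\chi'^2\dif y'\le4Az .
\]
Also $\kappa|\xi|\le r^{-n}|\xi|\le\sqrt{\mD}$. The Schwarz inequality for the measure $\mathcal K\,\dif y\,\dif y'$ gives
\[
|\mI_3|\le Cm\Big(A\int z\xi^2r^{-2n}\dif y\Big)^{1/2}\|(\xi_x+g_x)\one_H\|+CAm^2\beta\Upsilon\sqrt{\mD}.
\]
This is at most $C_Am\mP$, by \eqref{z2} and Lemma~\ref{lem:o}.

\emph{The term $\mI_5$.} Differentiating $\sfk=x\int_y^\infty\sfb\,v\,x^{-2}\dif y'$, we find
\[
D\sfk=\frac qx\sfk+x\int_x^\infty\Big(D\sfb+\sfb q_x-\frac{2\sfb q}{x'}\Big)\frac{\dif x'}{x'^2}.
\]
With $f$ as in \eqref{f}, we have $|q|\le\sqrt x\|f_x\|+Cm$ and $|q_x|\le|f_x|+Cm/x$. By \eqref{Da} and \eqref{Gamma}, the bracket is bounded by $C\sqrt{\sfb}\,(|f_x|+\|f_x\|/\sqrt{x'}+m/x')$. The Schwarz inequality and the definition of $\sfk$ give
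\[
|D\sfk|\le C\sqrt{\sfk}\,\Big(\frac{\|f_x\|}{\sqrt x}+\frac mx\Big),\qquad\text{so}\qquad
|\mI_5|\le Cm^2\beta\sqrt{\mD}\,\Big(\|f_x\|+\int_0^{2m}\sqrt{\sfk/x}\,\dif y\Big).
\]
The set $\{\rho<2\rho_1\}$ contributes at most $C\int_0^{2m}x^{-1/2}\dif x\le C\sqrt m$ to the last integral. On its complement we use $\rho\le Cp$, $\sfk/x\le\sfb/x+(\sfk_x)_+$ and \eqref{k3}. That contribution is at most
\[
\Big(2m\int_{\{\rho\ge2\rho_1\}}\rho\,\sfk\,\frac{\dif x}x\Big)^{1/2}\le C(\Sigma+\Theta)^{1/2}.
\]
Since $\beta(\|f_x\|^2+m+\Sigma+\Theta)\le C\mP$, we conclude that $|\mI_5|\le Cm^2\mP$.
\end{proof}

\begin{lemma}\label{lem:J}
$\displaystyle\ddt\mJ\le-\frac12\mN+\frac92\mD+o(\mP)$.
\end{lemma}

\begin{proof}
We have $D\sqrt W=-W$ and $\Psi(0,t)=0$. As a function of $(v,\vt)$, $\Psi$ satisfies $|\Psi_v|\le3$, $v\Psi_v^2\le9\Psi$ and $\Psi_v+\Psi_{\vt}=-2\Psi/(v+\vt)$. Hence
\[
\ddt\mJ=-\mN+\int\sqrt W\Big(\Psi_v\eta_y-\frac{2\Psi\qt_y}{v+\vt}\Big)\dif y,
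\]
where, by \eqref{qbary},
\begin{equation}\label{etay}
\eta_y=\xi_y+\vartheta\vt(z-\chi)-(1-z)\qt_y+u_b\beta\sfk_y .
\end{equation}
The term $\xi_y$ contributes at most $3\sqrt{\mN\mD}\le\frac12\mN+\frac92\mD$. The other terms contribute at most
\[
C\sqrt{A\mU\mN}+3\int|\qt_y|(1-z)\,\dif y+Cm\beta\Upsilon+C\delta\mN=o(\mP).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Combine \eqref{Eid} with Lemmas \ref{lem:R12}--\ref{lem:J}. Since $\frac13+\frac35+\frac9{400}<1$, we get $\dif\mL/\dif t\le-c\mP+o(\mP)$, with $c$ independent of $A$ and $\delta$. It remains to take $A$ large and then $\delta$ small.
\end{proof}

From now on $M$, $A$ and $\delta$ are fixed, and no further smallness is used. Proposition~\ref{prop:L} gives
\begin{equation}\label{basic}
\sup_{t\in[0,T]}\mE(t)+\int_0^T\mP\,\dif t\le C_0 .
\end{equation}

\subsection{Point-wise estimate of the specific volume}

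\begin{lemma}\label{lem:v}
$c_0\le v(y,t)\le C_0$ for all $y\ge0$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
Follow a particle $y(t)$, with $\dot y=m$, from the time at which it lies on $\{t=0\}$ or on $\{y=0\}$. Let $I:=[y(t),y(t)+1]$ and $V:=\int_Iv\,\dif y$. Since $Q\ge c(v+v^{1-\gamma})-C$, the estimate \eqref{basic} and Jensen's inequality give
\begin{equation}\label{window}
c_0\le V\le C_0,\qquad \int_Ip\,\dif y\ge c_0,\qquad \int_I\big(pv+|\log v|+\kappa|q|\big)\dif y\le C_0 .
\end{equation}
By \eqref{nsl}, $D(\kappa q)=\sigma_y-\nu q^2$. If $w$ equals $1$ at the left end of $I$ and $0$ at the right end, then
\begin{equation}\label{rep}
\sigma(y(t),t)=-\ddt\int_Iw\kappa q\,\dif y+\int_I\big(\kappa q\,Dw-w\nu q^2-w_y\sigma\big)\dif y .
\end{equation}

First take $w:=y(t)+1-y$. Then $Dw=0$ and $-\int_Iw_y\sigma\,\dif y=\ddt\int_I\log v\,\dif y-\int_Ip\,\dif y$. Dropping the term $-w\nu q^2\le0$ and using \eqref{window}, we get for $t_1<t_2$
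\begin{equation}\label{up}
\int_{t_1}^{t_2}\sigma(y(t),t)\,\dif t\le C_0-c_0(t_2-t_1).
\end{equation}

Next take $w:=V^{-1}\int_y^{y(t)+1}v\,\dif y'$. Then $-\int_Iw_y\sigma\,\dif y=\ddt\log V-V^{-1}\int_Ipv\,\dif y$. From $q=\xi+\bar q$ and \eqref{hardy} we have
\[
|Dw|\le\frac2V\operatorname*{osc}_Iq\le C_0(1+\sqrt{\mD}),\qquad \kappa|q|\le C(1+\sqrt{\mD}),\qquad \nu q^2\le C(1+\mD).
\]
Hence \eqref{rep}, \eqref{window} and \eqref{basic} give
\begin{equation}\label{low}
\int_{t_1}^{t_2}\sigma(y(t),t)\,\dif t\ge-C_0-C_0(t_2-t_1).
\end{equation}

Along the particle, $\ddt\log v=p+\sigma$. Choose $v_+$ larger than $v_b$ and $\sup v(\cdot,0)$, such that $p(v_+)$ is at most the constant $c_0$ in \eqref{up}. If $v>v_+$ at a time $t_2$, we integrate from the last earlier time at which $v=v_+$. By \eqref{up}, $\log v\le\log v_++C_0$ at time $t_2$. For the lower bound choose $v_-$ smaller than $v_b$ and $\inf v(\cdot,0)$, such that $p(v_-)$ is at least the constant $C_0$ in \eqref{low}. The same argument gives $\log v\ge\log v_--C_0$.
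\end{proof}

In particular, $r^n$ is comparable to $1+y$. We can now return from $\xi$ to $\eta$.

\begin{corollary}\label{cor:d}
Let $d(t):=\int\{\eta_y^2+\varphi^2(1+y)^{-2}\}\,\dif y$. Then
\[
\sup_{t\in[0,T]}\int(\kappa\eta^2+\varphi^2)\,\dif y+\int_0^Td\,\dif t\le C_0 .
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:v}, $Q$ and $\Psi$ are comparable to $\varphi^2$, and $z_b\ge c_0$. We have $\eta=\xi-\qt(1-z)+u_b\beta\sfk$ and $\int(1-z)\,\dif y\le|H|\le C\mE$. So \eqref{basic} bounds the first term. By \eqref{etay}, Lemma~\ref{lem:z} and $\|\sfk_x\|^2\le\lambda$, we have $d\le C_0(\mD+\mU+\mN+\beta u_b^2\lambda)\le C_0\mP$. This bounds the second term.
\end{proof}

\section{Higher order estimates of \texorpdfstring{$(\varphi,\eta)$}{the perturbation}}\label{sec:higher}

From here on $|\cdot|_2$ and $|\cdot|_\infty$ denote the norms of $L^2(\dif y)$ and $L^\infty$. Subtracting \eqref{stl} from \eqref{nsl}, we get
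\begin{equation}\label{pert}
D\varphi=\eta_y,\qquad \kappa D\eta=\hat\sigma_y+G,\qquad \hat\sigma:=\sigma-\tilde\sigma=\frac{\eta_y}v-\Pi,
\end{equation}
where
\[
\Pi:=p-\pt+\frac{\qt_y\varphi}{v\vt},\qquad G:=\nu q^2-\tilde\nu\qt^2-m(\kappa-\tilde\kappa)\qt_y .
\]
Lemmas \ref{lem:profile} and \ref{lem:v} give $|\Pi|\le C_0|\varphi|$, $|D\Pi|\le C_0(|\eta_y|+W|\varphi|)$, and
\[
\frac{|G|}{\sqrt\kappa}\le\frac{C_0}{(1+y)^{3/2}}\Big(\eta^2+|\eta|+\frac{|x-\xt|}{1+y}\Big).
\]
We have $\eta^2\le y\,d$. By Hardy's inequality, the integrals of $\eta^2(1+y)^{-2}$ and $(x-\xt)^2(1+y)^{-4}$ are at most $Cd$. Therefore
\begin{equation}\label{G}
\int\kappa^{-1}G^2\dif y\le C_0\,d(1+d).
\end{equation}

\subsection{Estimate of the velocity}

\begin{lemma}\label{lem:eta}
Let $d_1(t):=\int\kappa(D\eta)^2\dif y$. Then
\[
\sup_{t\in[0,T]}d+\int_0^T\Big(d_1+\eta_y(0,t)^2+\big|\kappa^{-1/2}\hat\sigma_y\big|_2^2+|\hat\sigma|_\infty^4\Big)\dif t\le C_0 .
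\]
\end{lemma}

\begin{proof}
Multiply the second equation of \eqref{pert} by $D\eta$ and integrate by parts; this step is justified by mollifying $\eta$ in $t$. At $y=0$ we have $D\eta=m\eta_y$ and $\hat\sigma=\eta_y/v_b$. In the interior,
\[
\hat\sigma\,D\eta_y=D\Big(\frac{\eta_y^2}{2v}-\Pi\eta_y\Big)+\frac{q_y\eta_y^2}{2v^2}+\eta_yD\Pi .
\]
With $\mY:=\int\{\eta_y^2/(2v)-\Pi\eta_y\}\,\dif y$ and \eqref{transport}, this gives
\[
\ddt\mY+d_1+\frac{m}{2v_b}\eta_y(0,t)^2=\int\Big(G\,D\eta-\frac{q_y\eta_y^2}{2v^2}-\eta_yD\Pi\Big)\dif y .
\]
Since $|q_y|\le C_0(1+|\hat\sigma|)$, the right side is at most $\frac14d_1+C_0d(1+d+|\hat\sigma|_\infty)$, by \eqref{G}. Corollary~\ref{cor:d}, \eqref{pert} and \eqref{G} also give
\begin{equation}\label{sig}
\big|\kappa^{-1/2}\hat\sigma_y\big|_2^2\le2d_1+C_0d(1+d),\qquad |\hat\sigma|_\infty^4\le4|\hat\sigma|_2^2|\hat\sigma_y|_2^2\le C_0(1+d)\{d_1+d(1+d)\}.
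\end{equation}
By Young's inequality, $C_0d|\hat\sigma|_\infty\le\frac14d_1+C_0d(1+d)$. Thus
\[
\ddt\mY+\frac12d_1+\frac m{2v_b}\eta_y(0,t)^2\le C_0\,d(1+d).
\]
By Corollary~\ref{cor:d}, $c_0(1+d)\le\mY+C_0$ and $\int_0^Td\,\dif t\le C_0$. Gr\"onwall's inequality and \eqref{sig} complete the proof.
\end{proof}

\subsection{Estimate of the density}

The function $\phi:=\log(v/\vt)$ satisfies
\begin{equation}\label{phi}
D\phi=\pt\,(e^{-\gamma\phi}-1)+\hat\sigma,\qquad \phi(0,t)=0 .
\end{equation}

\begin{lemma}\label{lem:phi}
$\int\kappa^{-1}\varphi_y^2\,\dif y\le C_0e^{C_0t}$ for $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{phi}, $D\phi_y=-\gamma p\,\phi_y+\pt_y(e^{-\gamma\phi}-1)+\hat\sigma_y$, and $m\phi_y=\eta_y/v_b$ at $y=0$. Lemma~\ref{lem:eta} gives $|q|\le C_0(1+\sqrt y)$, so $|D\kappa|\le C_0\kappa$. Also $\kappa^{-1}\pt_y^2\le C_0(1+y)^{-2}$. Hence
\[
\ddt\int\frac{\phi_y^2}{\kappa}\,\dif y\le C_0\int\frac{\phi_y^2}{\kappa}\,\dif y+C_0\Big(d+\big|\kappa^{-1/2}\hat\sigma_y\big|_2^2+\eta_y(0,t)^2\Big).
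\]
The claim follows from Gr\"onwall's inequality, Lemma~\ref{lem:eta} and $\varphi_y=v\phi_y+\varphi\,\vt_y/\vt$.
\end{proof}

\section{Large-time behaviour in Eulerian coordinate}\label{sec:asymp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:v}, Corollary~\ref{cor:d} and Lemmas \ref{lem:eta} and \ref{lem:phi} bound $v$, $1/v$ and the quantity \eqref{norm} on every bounded time interval on which the solution exists. So Lemma~\ref{lem:local} extends the solution to all $t>0$. The estimates with constants independent of $T$ then hold on $(0,\infty)$.

By \eqref{phi} and Lemma~\ref{lem:v}, $D|\phi|\le-c_0|\phi|+|\hat\sigma|_\infty$. A particle that enters through the boundary starts with $\phi=0$. Therefore
\[
|\phi(t)|_\infty\le C_0e^{-c_0t}+\int_0^te^{-c_0(t-t')}|\hat\sigma(t')|_\infty\,\dif t' .
\]
Since $|\hat\sigma|_\infty\in L^4(0,\infty)$, we conclude that $|\varphi(t)|_\infty\to0$.

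Next let $d_2(t):=\int\eta^2(1+y)^{-2}\dif y\le4d$. By \eqref{transport} and $(1+y)^{-2}\le C_0\kappa$, we have $|\dot d_2|\le C_0(d+d_1)$. Thus $d_2$ and $\dot d_2$ are integrable over $(0,\infty)$, and $d_2(t)\to0$. Since $d$ is bounded,
\[
\sup_y\,\kappa\eta^2\le C_0\sup_y\frac{\eta^2}{1+y}\le C_0\sqrt{d\,d_2}\to0 .
\]

It remains to compare the solution with the stationary one at the same radius. Let $v^*(x)$ be $1/\rt$ as a function of the volume $x$, so that $\vt(y)=v^*(\xt(y))$. Lemma~\ref{lem:profile} gives $|v^*_x|\le C_0(1+x)^{-2}$. Since $x$ and $\xt$ are both comparable to $y$,
\[
|v^*(x)-\vt(y)|\le C_0\frac{|x-\xt|}{(1+y)^2}\le C_0|\varphi|_\infty .
\]
Finally,
\[
\frac1\rho-\frac1{\rt(r)}=\varphi+\vt(y)-v^*(x),\qquad u-\ut(r)=\sqrt\kappa\,\big\{\eta+m(\vt(y)-v^*(x))\big\}.
\]
Both right sides tend to zero uniformly, which proves \eqref{cvg}.
\end{proof}

\appendix

\section{Proof of Lemmas \ref{lem:st} and \ref{lem:profile}}\label{app}

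We use the normalisation $\rho_+=\mu=1$, so that $1/\bar\rho\le v_b\le2$. A stationary solution has $\qt=m\vt$. Since $\tilde\kappa_y=-2\tilde\nu\vt$, the equation \eqref{stl} reads $\tilde\sigma_y=m(\tilde\kappa\qt)_y+\tilde\nu\qt^2$. The condition $\vt\to1$ fixes the constant of integration, and the stationary problem becomes
\begin{equation}\label{ode}
\theta:=m(\log\vt)_y=p(\vt)-K+\mathcal F[\vt],\qquad \vt(0)=v_b .
\end{equation}
Here
\[
\mathcal F[w]:=m^2\Big(\kappa_ww-\int_y^\infty\nu_ww^2\dif y'\Big),
\]
and $\kappa_w$, $\nu_w$ are $\kappa$, $\nu$ computed from $r^n=1+n\int_0^yw\,\dif y'$.

Let $\mathcal X$ be the set of continuous functions on $[0,\infty)$ with values in $[1/(2\bar\rho),4]$. For $w,w'\in\mathcal X$,
\[
|\mathcal F[w]|\le\frac{Cm^2}{1+y},\qquad |\mathcal F[w]-\mathcal F[w']|_\infty\le Cm^2|w-w'|_\infty .
\]
Given $w\in\mathcal X$, let $\hat w$ solve $m(\log\hat w)_y=p(\hat w)-K+\mathcal F[w]$ with $\hat w(0)=v_b$. For small $m$, the right side points inward at both ends of the interval $[1/(2\bar\rho),4]$, so $\hat w\in\mathcal X$. Since $p'\le-c$ on this interval, $|\hat w-\hat w'|_\infty\le Cm^2|w-w'|_\infty$. Thus \eqref{ode} has a unique solution $\vt\in\mathcal X$, and it is smooth. Comparison with the constant $1$ gives
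\[
|\vt-1|\le Ce^{-cy/m}+\frac{Cm^2}{1+y}.
\]
Setting $\rt(\tilde r)=1/\vt$ and $\ut(\tilde r)=m\vt\,\tilde r^{1-n}$ proves Lemma~\ref{lem:st} and the bounds for $\vt$ in Lemma~\ref{lem:profile}.

Differentiating \eqref{ode}, we obtain
\begin{equation}\label{theta}
m\theta_y=-(\gamma\pt-m^2\tilde\kappa\vt)\theta-m^3\tilde\nu\vt^2 .
\end{equation}
For small $m$ we have $\gamma\pt-m^2\tilde\kappa\vt\ge c_1>0$, and $0<\tilde\nu\le C(1+y)^{-2}$. By \eqref{small} and \eqref{ode}, $-C\delta\le\theta(0)\le C$. Solving the linear equation \eqref{theta}, we get
\[
-C\delta e^{-c_1y/m}-\frac{Cm^3}{(1+y)^2}\le\theta\le Ce^{-c_1y/m}.
\]
Moreover $\theta\le\pt$ by \eqref{ode}, because $\mathcal F[\vt]<K$. Since $\qt_y=\vt\theta$, $e^{-c_1y/m}\le CW$ and $m^2(1+y)^{-2}\le W$, these inequalities give the bounds for $j_\pm$ and $\qt_y$ in \eqref{j}. The bound for $m\qt_{yy}=\vt(m\theta_y+\theta^2)$ follows from \eqref{theta}. \hfill$\square$

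\end{document}
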